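# A short proof of Granville's theorem on primitive prime factors of odd multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Granville proved that if a Lucas sequence $x_{n+2}=bx_{n+1}+cx_n$ has positive discriminant and $c\equiv 2\pmod 4$, then for every $n\ne 1,2,3,6$ some primitive prime factor divides $x_n$ to an odd power. We give a short, self-contained proof. A change of sign reduces the problem to even $n$, and then two explicit choices of an auxiliary integer replace the case analysis of the original argument.

## 1. Introduction

### 1a. Mersenne numbers and odd powers

For $n=2,3,\dots,8$ the numbers $2^n-1$ factor as
$$3,\quad 7,\quad 3\cdot 5,\quad 31,\quad 3^2\cdot 7,\quad 127,\quad 3\cdot5\cdot 17 .$$
Each of them, apart from $63$, brings in a prime that has not appeared before, and Bang's theorem says that this continues for ever. It is not known whether one can always find a new prime with exponent $1$. Granville [3] showed that, for $n\neq 1,6$, one can always find a new prime with *odd* exponent. So a product of distinct numbers $2^n-1$ is never a square if it involves some $n>6$.

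### 1b. Lucas sequences and cyclotomic values

Given non-zero coprime integers $b$ and $c$, define the *Lucas sequence*
$$x_0=0,\qquad x_1=1,\qquad x_{n+2}=bx_{n+1}+cx_n,$$
with discriminant $\Delta=b^2+4c$. A prime factor of $x_n$ is *characteristic* if it divides none of $x_1,\dots,x_{n-1}$. It is *primitive* if, in addition, it does not divide $\Delta$. We write $\square$ for the square of an integer. Our purpose is to reprove Theorems 2 and 3 of [3]; Theorem 1 there is a special case of these.

**Theorem 1** (Granville). *Suppose that $(b,c)=1$, $c\equiv2\pmod 4$ and $\Delta>0$.*

(i) *If $n\neq1,2,3,6$ then some primitive prime factor of $x_n$ divides it to an odd power.*

(ii) *If $n\ne 1,2,6$ then some characteristic prime factor of $x_n$ divides it to an odd power.*

*Each conclusion fails for $n=2$ exactly when $|b|=\square$, and for $n=6$ exactly when $b^2+3c=3\square$. The conclusion of* (i) *fails for $n=3$ exactly when $b^2+c=3\square$.*

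It is easier to prove a little more. Call a pair of real numbers $(\alpha,\beta)$ *admissible* if there are coprime integers $b,c$, with $c\equiv 2\pmod 4$, such that
$$\alpha\beta=-c\qquad\text{and}\qquad B:=(\alpha+\beta)^2\ \text{ is an integer }\equiv b^2 \pmod{4c}.$$
Under the hypotheses of Theorem 1 the roots of $T^2-bT-c$ form an admissible pair. The wider class has a useful symmetry: since $(\alpha-\beta)^2=B+4c$, the pair $(\alpha,-\beta)$ is admissible whenever $(\alpha,\beta)$ is. Put
$$\phi_n=\phi_n(\alpha,\beta)=\prod_\zeta(\alpha-\zeta\beta),$$
where $\zeta$ runs over the primitive $n$th roots of unity. We shall see that $\phi_n$ is a positive integer for $n\ge3$.

**Theorem 2.** *If $(\alpha,\beta)$ is admissible and $n\ne1,2,3,6$, then some prime that does not divide $n$ divides $\phi_n$ to an odd power.*

### 1c. Earlier work on Jacobi symbols

The idea of showing that one term of such a sequence is not a square by computing its Jacobi symbol modulo another appears in Chao Ko's work [4] on Catalan's equation, and in Terjanian's work [8] on Fermat's equation with even exponent. Rotkiewicz [7] evaluated these symbols for large classes of Lehmer numbers. When $c\equiv2\pmod 4$ his answer involves the length of a continued fraction. Lenstra noticed that for the numbers $2^n-1$ the symbol can be read off from the inverse of one index modulo the other, and Granville [3] extended this to Lucas sequences.

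Granville then reduced his theorem to excluding $\phi_n=\square$ and $\phi_n=p\square$, and turned both into questions about the parity of the number of integers in an interval that are coprime to $n$. He settled these through a lengthy division into cases [3, §§4–5]. Further arguments, relying on Rotkiewicz's formula, remove auxiliary conditions on $b$ and deal with the primes dividing $\Delta$ [3, §6].

We keep Granville's strategy. Proposition 1 below is a form of the Rotkiewicz–Lenstra–Granville formula. Its proof combines the induction of [3, Theorem 4] with division with even quotients, a device that goes back to Eisenstein. The passage to a count of coprime integers follows [3, §3b], and Lemma 5 is essentially [3, Lemma 5.1]. The numbers $U_d$ of section 2 are Lehmer's [5], and Lemmas 2 and 3, like the identity $\phi_n(\alpha,\beta)=\phi_{2n}(\alpha,-\beta)$ for odd $n$, are classical. All of these are proved here. Our contribution is the reduction to even $n$, and the two choices of $u$ in sections 4 and 5.

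### 1d. Sketch of the proof

Replacing $\beta$ by $-\beta$ turns an odd index $n$ into $2n$, so we may take $n$ to be even. After this the primes dividing $\Delta$ need no separate treatment. At most one prime $p$ divides both $n$ and $\phi_n$, so we must show that $\phi_n$ is neither $\square$ nor $p\square$.

Let $\operatorname{rad}(n)$ be the product of the primes dividing $n$, let $s=n/\operatorname{rad}(n)$, and let $q$ be the least prime not dividing $n$. If $u>0$ and $ku\equiv-1\pmod n$, then the Jacobi symbol $(\phi_n/U_k)$ records the parity of the number of integers in $[1,2u/s]$ that are coprime to $n$. When $s\le 2u<qs$ there is exactly one such integer. This range contains a value of $u$ which is a power of $q$, and which is therefore coprime to $n$. Hence $\phi_n\ne\square$.

To exclude $\phi_n=p\square$, where $n=p^em$ with $p\nmid m$, we need $u\equiv1\pmod m$ as well. We now let $s=n/\operatorname{rad}(n/p)$ and take $u=1\pm M$, where $M$ is the largest multiple of $m$ up to $s+1$. This works as soon as one inequality holds, and that inequality fails only for $n=6$.

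We assume only basic facts about algebraic integers and cyclotomic polynomials, and the reciprocity law for the Jacobi symbol with its supplements. In particular we use that, for odd $N>0$, the symbol $(c/N)$ depends only on $N$ modulo $4c$. We write $[y]$ for the greatest integer $\le y$.

## 2. Elementary properties of Lehmer numbers

In sections 2 to 5 we fix an admissible pair $(\alpha,\beta)$.

### 2a. Two congruences

The numbers $\alpha,\beta$ are algebraic integers, being roots of $T^4-(B+2c)T^2+c^2$. Since $b$ is odd, so are $(\alpha+\beta)^2$ and $(\alpha-\beta)^2$, and hence $\alpha^2\ne\beta^2$. For $d\geq 1$ define
$$U_d=\frac{\alpha^d-\beta^d}{\alpha-\beta}\quad(d\text{ odd}),\qquad U_d=\frac{\alpha^d-\beta^d}{\alpha^2-\beta^2}\quad(d\text{ even}).$$
As $\alpha$ and $\beta$ are real, each numerator has the sign of its denominator, so $U_d>0$. The $U_d$ are integers, because $U_1=U_2=1$ and, for $d\ge2$,
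$$U_{d+1}=U_d+cU_{d-1}\quad(d\text{ odd}),\qquad U_{d+1}=BU_d+cU_{d-1}\quad(d\text{ even}).$$

**Lemma 1.** *If $d\ge3$ then $U_d\equiv(-1)^d\pmod 4$ and $(c/U_d)=-1$. In particular $(U_d,c)=1$.*

*Proof.* We claim that for each $d\geq3$ there is a power $a$ of $b$ for which
$$U_d\equiv\begin{cases}a^2+c&(d\text{ odd})\\ a^2+2c&(d\text{ even})\end{cases}\pmod{4c}.$$
This implies $U_d\equiv(-1)^d\pmod4$, which is also true for $d=2$. The claim holds for $U_3=B+c$, and we continue by induction. If $d$ is odd then $U_{d+1}\equiv(a^2+c)+c\pmod{4c}$. If $d$ is even then $U_{d+1}\equiv b^2(a^2+2c)-c\equiv(ab)^2+c\pmod {4c}$. This proves the claim.

Adding a multiple of $4c$ to $a$, we may suppose that $a^2>2|c|$, with $a$ still coprime to $c$. If $d$ is odd put $N=a^2+c\equiv3\pmod4$. Then $c\equiv-a^2\pmod N$, so
$$(c/U_d)=(c/N)=(-1/N)=-1.$$
If $d$ is even put $N=a^2+2c\equiv5\pmod 8$. Then $4c\equiv-2a^2\pmod N$, so
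$$(c/U_d)=(c/N)=(-2/N)=-1.\qquad\blacksquare$$

**Lemma 2.** *If $d>k\ge3$ and $(d,k)=1$ then*
$$U_d\equiv\begin{cases}(-c)^k\,U_{d-2k}&\text{if } d>2k\\ -(-c)^{d-k}\,U_{2k-d}&\text{if } d<2k\end{cases}\pmod{U_k}.$$

*Proof.* Divide the identity
$$(\alpha^d-\beta^d)-(\alpha\beta)^k(\alpha^{d-2k}-\beta^{d-2k})=(\alpha^k-\beta^k)(\alpha^{d-k}+\beta^{d-k})$$
by $\alpha-\beta$ if $d$ is odd, and by $\alpha^2-\beta^2$ if $d$ is even. The left side becomes the difference of the two sides of the congruence. The right side becomes $U_k$ times an algebraic integer: for even $d$, note that $k$ and $d-k$ are odd, so that $\alpha+\beta$ divides $\alpha^{d-k}+\beta^{d-k}$. This algebraic integer is rational, and so lies in $\mathbb Z$. $\blacksquare$

### 2b. The prime factors of $\phi_n$

Möbius inversion gives $\phi_n=\prod_{d\mid n}(\alpha^d-\beta^d)^{\mu(n/d)}$. For $n\ge3$ we have
$$\sum_{d\mid n}\mu(n/d)=\sum_{d\mid n,\ d\text{ even}}\mu(n/d)=0,\tag{1}$$
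and therefore
$$\phi_n=\prod_{d\mid n}U_d^{\,\mu(n/d)}.\tag{2}$$
Thus the algebraic integer $\phi_n$ is a positive rational integer. It is coprime to $c$ by Lemma 1.

**Lemma 3.** *Suppose that $n\ge3$ and that the prime $p$ divides $\phi_n$. Write $n=p^em$ with $e\geq 0$ and $p\nmid m$, and let $\mathfrak p$ be a prime ideal above $p$ in the ring of integers of $\mathbb Q(\alpha,\beta)$. Then $p$ is odd, $\alpha/\beta$ has order $m$ modulo $\mathfrak p$, and $m$ divides $p-1$ or $p+1$. In particular, if $p\mid n$ then $p$ is the largest prime factor of $n$.*

*Proof.* Since $p\nmid c$, the prime $p$ is odd and $\alpha,\beta$ are units modulo $\mathfrak p$. The image $\gamma$ of $\alpha/\beta$ in the residue field is a root of the cyclotomic polynomial $\Phi_n$, which is congruent modulo $p$ to a power of $\Phi_m$. As $T^m-1$ has no repeated root in characteristic $p$, the order of $\gamma$ is exactly $m$.

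Now $\gamma+\gamma^{-1}=-(B+2c)/c$ lies in $\mathbb F_p$, so the Frobenius map permutes the roots of $(T-\gamma)(T-\gamma^{-1})$. Hence $\gamma^p=\gamma^{\pm1}$, and $m\mid p\mp1$. Finally, every prime factor of the even number $p\mp1$ is less than $p$. $\blacksquare$

## 3. Evaluating the Jacobi symbols

### 3a. The symbol $(U_d/U_k)$

If $k\ge3$ and $(d,k)=1$ then $d$ has a unique inverse modulo $k$ in the interval $(-k/2,k/2)$. Let $\varepsilon(d,k)=\pm1$ be its sign. As a function of $d$ this is odd and has period $k$, and
$$\varepsilon(d,k)=(-1)^{[2v/k]}\quad\text{for every integer } v \text{ with } dv\equiv1\pmod k.\tag{3}$$

**Proposition 1.** *If $d\ge1$, $k\ge3$ and $(d,k)=1$ then*
$$\left(\frac{U_d}{U_k}\right)=(-1)^{d-1}\varepsilon(d,k).$$

*Proof.* We use induction on $d+k$. For $d=1$ and $d=2$ both sides equal $1$, the relevant inverses being $1$ and $-(k-1)/2$.

Suppose that $3\le d<k$. Write $dv+kw=1$ with $|v|\le(k-1)/2$. Then $k|w|\le1+d(k-1)/2<dk/2$, so $|w|<d/2$. The non-zero integers $v$ and $w$ have opposite signs, and so $\varepsilon(k,d)=-\varepsilon(d,k)$. Reciprocity, Lemma 1 and the induction hypothesis give
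$$\left(\frac{U_d}{U_k}\right)=(-1)^{dk}\left(\frac{U_k}{U_d}\right)=(-1)^{dk+k}\varepsilon(d,k)=(-1)^{d-1}\varepsilon(d,k),$$
the last step because $(d+1)(k+1)$ is even.

Suppose that $d>k$, and let $j=|d-2k|$. Then $1\le j<d$, $(j,k)=1$ and $j\equiv d\pmod2$. By Lemma 1 we have $(-1/U_k)=(-1)^k$ and $(-c/U_k)=(-1)^{k-1}$. So the multipliers in Lemma 2 satisfy
$$\left(\frac{(-c)^k}{U_k}\right)=1,\qquad\left(\frac{-(-c)^{d-k}}{U_k}\right)=(-1)^{k+(k-1)(d-k)}=-1,$$
since $d$ is odd when $k$ is even. Hence $(U_d/U_k)=\sigma\,(U_j/U_k)$, where $\sigma$ is the sign of $d-2k$. Also $\varepsilon(d,k)=\sigma\,\varepsilon(j,k)$, as $d\equiv\sigma j\pmod k$. The result follows from the induction hypothesis for $(j,k)$. $\blacksquare$

### 3b. The symbol $(\phi_n/U_k)$

Fix $n\geq3$. For a squarefree divisor $r$ of $n$ and an integer $u$, define
$$S_r(u)=\sum_{t\mid r}\left[\frac{2ut}n\right],\qquad\text{and}\qquad S(u)=S_{\operatorname{rad}(n)}(u).$$

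**Corollary 1.** *If $k\ge3$ and $ku\equiv-1\pmod n$ then $(\phi_n/U_k)=(-1)^{S(u)}$.*

*Proof.* For $d\mid n$ the integer $v=(ku+1)/d$ is an inverse of $d$ modulo $k$. Since $0<2/k<1$,
$$\left[\frac{2v}k\right]=\left[\frac{2u+2/k}d\right]=\left[\frac{2u}d\right].$$
So $(U_d/U_k)=(-1)^{d-1}(-1)^{[2u/d]}$ by Proposition 1 and (3). Now apply (2), in which only the divisors $d=n/t$ with $t\mid\operatorname{rad}(n)$ occur. The factors $(-1)^{d-1}$ cancel, by (1). $\blacksquare$

**Lemma 4.** *Let $n=rs$ with $r>1$ squarefree, and let $q$ be the least prime not dividing $r$. Suppose that $s\le2|u|<qs$. If $u>0$, or if $s\nmid 2u$, then $S_r(u)$ is odd.*

*Proof.* Put $y=2u/s$. Replacing $t$ by $r/t$, we find that
$$S_r(u)=\sum_{t\mid r}[y/t]\equiv\sum_{t\mid r}\mu(t)[y/t]\pmod 2.$$
If $u>0$ then, by inclusion–exclusion, the last sum counts the integers in $[1,y]$ that are coprime to $r$. As $1\le y<q$, the only such integer is $1$.

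If $s\nmid2u$ then no $y/t$ is an integer, so $[y/t]+[-y/t]=-1$ for each $t$. Since $r$ has an even number of divisors, $S_r(u)\equiv S_r(-u)\pmod2$, and we are back in the first case. $\blacksquare$

## 4. Showing that $\phi_n\ne\square$

**Proposition 2.** *If $n\ge4$ is even then $\phi_n\neq\square$.*

*Proof.* Take $r=\operatorname{rad}(n)$ in Lemma 4, so that $q\ge3$ and $q\nmid n$. Let $u$ be the first of $1,q,q^2,\dots$ for which $2u\ge s$. Then $2u<qs$: this follows from minimality if $u>1$, and from $q\ge3$ if $u=1$. Hence $S(u)$ is odd. Since $(u,n)=1$ there exists $k\ge3$ with $ku\equiv-1\pmod n$, and then $(\phi_n/U_k)=-1$ by Corollary 1. $\blacksquare$

## 5. Showing that $\phi_n\ne p\,\square$

In this section $n\ge4$ is even, and $p$ is a prime dividing both $n$ and $\phi_n$. Write $n=p^em$ with $p\nmid m$. By Lemma 3, $p$ is odd, so that $m$ is even, and $m\le p+1$.

**Lemma 5.** *If $k,\ell\ge3$ are odd and $k\equiv\ell\pmod{2m}$ then $(p/U_k)=(p/U_\ell)$.*

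*Proof.* By Lemma 3 we have $\alpha\not\equiv\beta$ and $\alpha^m\equiv\beta^m\pmod{\mathfrak p}$. Hence $\alpha^{2m}\equiv\beta^{2m}\equiv(\alpha\beta)^m=c^m\pmod{\mathfrak p}$, and so $U_{j+2m}\equiv c^mU_j\pmod p$ for every odd $j\geq1$. As $c^m$ is a square coprime to $p$, we get $(U_k/p)=(U_\ell/p)$. Now apply reciprocity, noting that $U_k\equiv U_\ell\equiv3\pmod4$. $\blacksquare$

**Proposition 3.** *If $n\ne6$ then $\phi_n\ne p\,\square$.*

*Proof.* This time let $r=\operatorname{rad}(n/p)$, with $s=n/r$ and $q$ as in Lemma 4. Then $r$ is even, so $q\ge3$. Also $p\mid s$, so $m\le s+1$. We claim that
$$2s+4<qs.\tag{4}$$
Since $s$ is a multiple of an odd prime, this can fail only if $q=s=3$. In that case $p=3$ and $3\nmid r$, so $m=r$. But then $m$ is even, squarefree and at most $4$, so that $m=2$ and $n=6$. This proves (4).

Let $M$ be the largest multiple of $m$ with $M\le s+1$. Then $M>0$, and $2M\ge s+2$ by maximality. So, by (4),
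$$s\le2(M-1)<2(M+1)<qs.$$
The integers $1+M$ and $1-M$ have sum $2$, so at least one of them is not divisible by $p$. Call it $u$. Then $u\equiv1\pmod m$, $s\nmid2u$ and $s\le2|u|<qs$. Hence $S_r(u)$ is odd by Lemma 4. On the other hand $S_r(1)=0$, as $s>2$.

The sum $S$ consists of $S_r$ together with the terms for which $t\mid\operatorname{rad}(n)$ but $t\nmid r$. For any such $t$ we have $e=1$ and $p\mid t$, so $d=n/t$ divides $m$. That term therefore contributes the even integer $[2u/d]-[2/d]=2(u-1)/d$ to $S(u)-S(1)$. We conclude that $S(u)-S(1)$ is odd.

By the Chinese remainder theorem choose $k\ge3$ with $k\equiv-1\pmod{2m}$ and $ku\equiv-1\pmod{p^e}$, and let $\ell=2n-1$. Then $ku\equiv\ell\equiv-1\pmod n$ and $k\equiv\ell\pmod{2m}$. Corollary 1 and Lemma 5 give
$$\left(\frac{\phi_n}{U_k}\right)=-\left(\frac{\phi_n}{U_\ell}\right)\ne0,\qquad\text{whereas}\qquad\left(\frac p{U_k}\right)=\left(\frac p{U_\ell}\right).$$
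This is impossible if $\phi_n=p\,\square$. $\blacksquare$

## 6. Odd indices, and the return to Lucas sequences

*Proof of Theorem 2.* Let $n$ be even, and suppose that every prime dividing $\phi_n$ to an odd power also divides $n$. By Lemma 3 there is at most one such prime $p$. So $\phi_n=\square$ or $\phi_n=p\,\square$, contradicting Proposition 2 or 3.

If $n\ge5$ is odd then the primitive $2n$th roots of unity are the negatives of the primitive $n$th roots of unity, so $\phi_n(\alpha,\beta)=\phi_{2n}(\alpha,-\beta)$. The result follows from the even case, applied to the admissible pair $(\alpha,-\beta)$ and the index $2n\ge10$. $\blacksquare$

*Proof of Theorem 1.* Let $\alpha,\beta$ be the roots of $T^2-bT-c$. Then $\phi_2=b$ and
$$x_n=\frac{\alpha^n-\beta^n}{\alpha-\beta}=\prod_{d\mid n,\ d>1}\phi_d .$$
Since $\phi_d\mid x_d$ for $d>1$, a characteristic prime factor of $x_n$ divides $x_n$ and $\phi_n$ to the same power.

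Suppose that $n\ge3$, $p\mid\phi_n$ and $p\nmid n$. By Lemma 3, $\alpha^j-\beta^j\notin\mathfrak p$ for $1\le j<n$. So $p$ divides neither $\Delta=(\alpha-\beta)^2$ nor any of $x_1,\dots,x_{n-1}$; that is, $p$ is a primitive prime factor of $x_n$. Therefore Theorem 2 gives (i), and it gives (ii) for $n\ne3$.

It remains to examine $n=2,3,6$. Every prime factor of $x_2=b$ is primitive, because $(b,\Delta)=1$, and this settles $n=2$. The positive integers $\phi_3=x_3=b^2+c$ and $\phi_6=b^2+3c$ are $\equiv3\pmod4$, so neither is a square. As $(x_2,x_3)=1$, this gives (ii) for $n=3$.

For $n=3$ or $6$, the prime factors of $\phi_n$ other than $3$ do not divide $n$, and so are primitive. If $3\mid\phi_3$ then $3$ divides $\Delta=4\phi_3-3b^2$, so it is not primitive. If $3\mid\phi_6$ then $3$ divides $x_2=b$, so it is not even characteristic. Hence the conclusion of (i) for $n=3$, and each conclusion for $n=6$, fails exactly when $\phi_n=3\square$. $\blacksquare$

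## 7. Open problems

Granville [3] conjectures that in any non-periodic Lucas sequence all but finitely many terms have a primitive prime factor of odd multiplicity. The existence of primitive prime factors is known, by Carmichael [2] for $\Delta>0$ and by Bilu, Hanrot and Voutier [1] for all $n>30$. Assuming the $abc$ conjecture, Riasat [6] obtains a primitive prime factor of multiplicity one for a set of indices of density one.

Our argument uses $\Delta>0$ only to make the $U_d$ positive, so the sequences with $\Delta<0$ and $c\equiv2\pmod4$ are a natural next case. There one would have to follow the signs of the $U_d$ through Proposition 1. The condition on $c$ is essential to Lemma 1, and the proof says nothing about the Fibonacci numbers.

## References

[1] Yu. Bilu, G. Hanrot and P. M. Voutier, *Existence of primitive divisors of Lucas and Lehmer numbers*, J. Reine Angew. Math. **539** (2001), 75–122.

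[2] R. D. Carmichael, *On the numerical factors of the arithmetic forms $\alpha^n\pm\beta^n$*, Ann. of Math. **15** (1913), 30–70.

[3] A. Granville, *Primitive prime factors in second-order linear recurrence sequences*, Acta Arith. **155** (2012), 431–452; arXiv:1212.6306.

[4] Chao Ko, *On the Diophantine equation $x^2=y^n+1$, $xy\ne0$*, Sci. Sinica **14** (1965), 457–460.

[5] D. H. Lehmer, *An extended theory of Lucas' functions*, Ann. of Math. **31** (1930), 419–448.

[6] S. Riasat, *On primitive divisor multiplicities of Lucas sequences*, arXiv:2611.20650 (2026).

[7] A. Rotkiewicz, *Applications of Jacobi's symbol to Lehmer's numbers*, Acta Arith. **42** (1983), 163–187.

[8] G. Terjanian, *Sur l'équation $x^{2p}+y^{2p}=z^{2p}$*, C. R. Acad. Sci. Paris **285** (1977), 973–975.
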